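\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sg}{\varsigma}

\begin{document}

\title[$L_p$-theory for arbitrary L\'evy measures]{On $L_p$-theory for integro-differential operators with arbitrary L\'evy measures and square-Dini coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parabolic Cauchy problem with jump kernel $m(t,x,y)\nu(dy)$ is solved in the Bessel potential space of $\nu$ for every $p\in(1,\infty)$, when $m$ lies between two positive constants and is square-Dini continuous in $x$. For symmetric kernels the L\'evy measure $\nu$ is arbitrary: no density, scaling or non-degeneracy is required. Non-symmetric kernels are covered under a sector or cancellation condition. The square-Dini condition is optimal. For non-degenerate measures of order below two, including order zero, the exact condition on the modulus is expressed through the tail of $\nu$.
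\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ be a L\'evy measure on $\R^d_0=\R^d\setminus\{0\}$, and let $\chi:\R^d\to\{0,1\}$ be a Borel function such that
\begin{equation}\label{chi}
\int\big[\chi(y)(|y|^2\wedge|y|)+(1-\chi(y))(|y|\wedge1)\big]\nu(dy)<\infty .
\end{equation}
The choice $\chi=1_{\{|y|\le1\}}$ is always possible. For $\lambda\ge0$ we study the problem
\begin{equation}\label{main}
\partial_tu=L^mu-\lambda u+f\quad\text{in }E=[0,T]\times\R^d,\qquad u(0,\cdot)=0,
\end{equation}
where
\[
L^m\varphi(x)=\int\big[\varphi(x+y)-\varphi(x)-\chi(y)y\cdot\nabla\varphi(x)\big]m(t,x,y)\nu(dy).
\]
The coefficient $m$ is only measurable in $(t,y)$ and has modulus of continuity $\kappa$ in $x$.

For $\nu(dy)=dy/|y|^{d+\alpha}$ the required regularity of $m$ is known. Dong and Kim \cite{DK} treated the elliptic equation with $m=m(y)$. Mikulevi\v{c}ius and Pragarauskas \cite{MP} allowed coefficients that are $\beta$-H\"older in $x$ when $p>d/\beta$, and Dong, Jung and Kim \cite{DJK1} reached all $p>1$. Ryu \cite{R} replaced H\"older by Dini continuity in the elliptic case. Recently, Dong, Jung and Kim \cite{DJK2} proved that the square-Dini condition
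\begin{equation}\label{sqD}
\int_0^1\kappa(r)^2\frac{dr}{r}<\infty
\end{equation}
is sufficient, also in weighted spaces. Adapting a construction of C.~Liu, they showed that it is sharp.

For other measures, the theory with $m$ independent of $x$ includes the multiplier theorem of Ba\~nuelos and Bogdan \cite{BB} and the parabolic estimates for singular measures of a fixed order in \cite{Z,DR}. With spatial dependence, Janreung, Siripraparat and Saksurakan \cite[Theorem 1]{JSS} solved \eqref{main} for possibly singular $\nu$ that have an O-regularly varying profile and are non-degenerate at every scale. They assume that $m$ is $\beta$-H\"older in $x$ and that $p>d/\beta$. Choi, Kang and Park \cite{CKP} obtained all $p$, with weights, for H\"older coefficients when $\nu$ is the L\'evy measure of a subordinate Brownian motion with weak scaling.

In this paper we show that \eqref{sqD} suffices for all $p\in(1,\infty)$ and, for symmetric kernels, for \emph{every} L\'evy measure. Our class of non-symmetric kernels contains that of \cite{JSS}. For each measure considered in \cite{JSS} we also show that \eqref{sqD} cannot be weakened.

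The proof in \cite{DJK2} rests on the dyadic Littlewood--Paley decomposition. This does not suit a general $\nu$, whose symbol may take values of very different sizes on one dyadic shell. We use an entropy argument instead. A L\'evy process observed with precision $r$ carries only $O(\log(1/r))$ units of information, however irregular its bounded jumps are. We reveal the position of the process with increasing precision and split $L^m$ accordingly. One part is controlled by the information gained, and the orthogonality of successive gains produces the square in \eqref{sqD}. The other part is estimated with no loss. The idea is related to Yor's entropy inequality for an enlarged filtration \cite{Y} and to the martingale transforms of \cite{BB}. To pass to $p<2$ we use an obstacle decomposition, following Ouyang, Spector and Stockdale \cite{OSS}.

\section{Notations, Assumptions, Main Results, Examples}

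\subsection{Notations}

\begin{itemize}
\item $D_y\varphi(x)=\varphi(x+y)-\varphi(x)$, and $\nu_{sym}(dy)=\frac12(\nu(dy)+\nu(-dy))$.
\item For a L\'evy measure $\Pi$ we put $\psi^\Pi(\xi)=\int(1-\cos\xi\cdot y)\Pi(dy)$, and $A_\Pi$ is the operator with symbol $\psi^\Pi$. We write $\psi=\psi^\nu$ and $A=A_\nu$.
\item $\delta(r)=\nu(|y|>r)$ and $h(r)=\int(1\wedge|y|^2/r^2)\nu(dy)$. The profile of $\nu$ is $w=1/\delta$, and $w^{-1}(t)=\inf\{r>0:\delta(r)\le1/t\}$.
\item $\gamma_r$ is the centered Gaussian law on $\R^d$ with covariance $r^2I$, and also its density.
\item $N,C,c$ are positive constants which may change from line to line.
\end{itemize}

\subsection{Assumptions}

All coefficients are Borel functions. The first assumption only concerns the lack of symmetry of the kernel.

\medskip
\noindent\textbf{Assumption A.} One of the following holds.

\noindent(A1) $\nu$ is symmetric, and $\chi$ and $m(t,x,\cdot)$ are even.

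\noindent(A2) $\int|e^{i\xi\cdot y}-1-i\chi(y)\xi\cdot y|\,\nu(dy)\le C(1+\psi(\xi))$ for all $\xi$.

\noindent(A3) $\chi=1_{\{|y|\le1\}}$, $h(1/|\xi|)\le C(1+\psi(\xi))$ for all $\xi\ne0$, and
\[
\int_{r<|y|\le R}y\,m(t,x,y)\nu(dy)=0,\qquad 0<r<R\le1,\quad(t,x)\in E .
\]

\medskip
\noindent\textbf{Assumption B.} There are $0<k\le K$ and a non-decreasing $\kappa:[0,\infty)\to[0,\infty)$ such that, for all values of the arguments,
\[
k\le m(t,x,y)\le K,\qquad|m(t,x,y)-m(t,x',y)|\le\kappa(|x-x'|).
\]

The last assumption appears only in Theorem \ref{T2}.

\medskip
\noindent\textbf{Assumption C.}

\noindent(i) $\nu$ is infinite, and $h(r)\le C\delta(r)$ for small $r$.

\noindent(ii) $h(1/|\xi|)\le C(1+\psi(\xi))$ for all $\xi\neq0$.

\subsection{Function Spaces and Main Results}

Let $H^\nu_p$ be the completion of $C_0^\infty(\R^d)$ in the norm $|\varphi|_{H_p^\nu}=|(1+A)\varphi|_{L_p}$. It is the domain of $A$ in $L_p=L_p(\R^d)$, and its norm is equivalent to $|\varphi|_{L_p}+|A\varphi|_{L_p}$. It contains the Sobolev space $W^2_p$, on which $L^m$ is well defined by \eqref{chi}. Let $\cH_p^\nu(E)$ consist of the $u\in L_p(0,T;H_p^\nu)$ with $\partial_tu\in L_p(E)$ and $u(0)=0$, normed by $|\partial_tu|_{L_p(E)}+|(1+A)u|_{L_p(E)}$.

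For every coefficient in the theorems below and every fixed $t$, the operator $L^m$ extends continuously to a map $H_p^\nu\to L_p$.

\begin{defn}
A function $u\in\cH_p^\nu(E)$ is a solution of \eqref{main} if the equation holds in $L_p$ for almost every $t$.
\end{defn}

\begin{thm}\label{T1}
Let $\nu$ be a L\'evy measure and $p\in(1,\infty)$. Assume \textbf{A}, \textbf{B} and \eqref{sqD}. Then for every $\lambda\ge0$ and $f\in L_p(E)$, problem \eqref{main} has a unique solution $u\in\cH_p^\nu(E)$. There are $N$ and $\lambda_0$, depending only on $d,p,\nu,\chi,\kappa,k,K$, such that
\[
|L^m\varphi|_{L_p}\le N|\varphi|_{H_p^\nu},\qquad\varphi\in H_p^\nu,\quad t\in[0,T],
\]
and, for $\lambda\ge\lambda_0$,
\begin{align*}
|\partial_tu|_{L_p(E)}+|Au|_{L_p(E)}&\le N|f|_{L_p(E)},\\
|u|_{L_p(E)}&\le N(T\wedge\lambda^{-1})|f|_{L_p(E)}.
\end{align*}
For all $\lambda\ge0$ we have $|u|_{\cH_p^\nu(E)}\le N|f|_{L_p(E)}$, with $N$ depending also on $T$.
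\end{thm}

The second theorem concerns the condition
\begin{equation}\label{intr}
\int_0^1\kappa\big(w^{-1}(t)\big)^2\frac{dt}{t}<\infty .
\end{equation}

\begin{thm}\label{T2}
Let $p\in(1,\infty)$ and let \textbf{C}(i) hold.

(a) If \textbf{C}(ii) holds, then Theorem \ref{T1} remains true with \eqref{intr} in place of \eqref{sqD}.

(b) Suppose that $m\equiv1$ satisfies \textbf{A}. Let $0<k<K$, and let $\kappa\ge0$ be a non-decreasing concave function for which \eqref{intr} fails. Then there is $m$ satisfying \textbf{A} and \textbf{B} such that the map $\partial_t-L^m+\lambda$ has the following defect for every $\lambda\geq0$: for some $f\in L_p(E)$, problem \eqref{main} is not uniquely solvable in $\cH_p^\nu(E)$.
\end{thm}

\begin{rem}\label{exact}
Suppose that \textbf{C}(i) holds and that $\delta(r)\ge r^{-\epsilon}$ for some $\epsilon>0$ and all small $r$. Then $t^{1/\epsilon}\le w^{-1}(t)\le Nt^{1/2}$ for small $t$, so \eqref{intr} is equivalent to \eqref{sqD}. For such $\nu$, Theorems \ref{T1} and \ref{T2}(b) show that \eqref{sqD} is the exact condition.
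\end{rem}

\begin{rem}
Condition (A2) is necessary if no symmetry or cancellation is imposed on $m$. Suppose that $k<K$ and that $L^m:H_p^\nu\to L_p$ is bounded for every $m=m(y)$ with values in $[k,K]$. By linearity, the symbol of $L^m$ is then $O(1+\psi)$ for every bounded $m(y)$. The uniform boundedness principle gives (A2).
\end{rem}

\begin{rem}
We do not treat weighted spaces, or non-symmetric kernels whose cancellations are of a kind not listed in \textbf{A}. For an individual $\nu$ covered neither by Theorem \ref{T2}(a) nor by Remark \ref{exact}, we do not determine in general whether less than \eqref{sqD} is enough.
\end{rem}

\subsection{Examples}

\begin{example}
Let $\nu$, of order $\sigma\in(0,2)$, and $m$ satisfy the hypotheses of \cite[Theorem 1]{JSS}. There $\chi$ equals $0$, $1_{\{|y|\le1\}}$ or $1$ according as $\sigma<1$, $\sigma=1$ or $\sigma>1$. By \cite[Lemma 1]{JSS},
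\[
\int_{|y|\le r}|y/r|^{\alpha_1}\nu(dy)+\int_{|y|>r}|y/r|^{\alpha_2}\nu(dy)\le C\delta(r),\qquad r>0,
\]
with $0<\alpha_2\le\alpha_1\le2$, where $\alpha_1\le1$ if $\sigma<1$ and $\alpha_2>1$ if $\sigma>1$. The non-degeneracy hypothesis of \cite{JSS} gives $\psi(\xi)\ge c\,\delta(1/|\xi|)$. Taking $r=1/|\xi|$, we obtain \textbf{C}, and also (A2) when $\sigma\ne1$. When $\sigma=1$, the cancellation assumed in \cite{JSS} gives (A3). The constant $m\equiv1$ also satisfies \textbf{A}, so our estimates control $L^1u$.

Thus \cite[Theorem 1]{JSS} holds for all $p\in(1,\infty)$, with \eqref{sqD} in place of H\"older continuity. The lower indices of $w$ are positive, so Remark \ref{exact} shows that this is optimal for each such $\nu$.
\end{example}

\begin{example}
Let $\nu=\sum_{i=1}^d\nu_i$, where $\nu_i$ is a stable L\'evy measure of order $\alpha_i\in(0,2)$ on the $i$-th axis. Symmetric kernels satisfy (A1). If no $\alpha_i$ equals $1$, take $\chi=1$ exactly on the axes with $\alpha_i>1$. Then (A2) holds, so the $\nu_i$ may be one-sided and $m$ needs no symmetry. In both cases \eqref{sqD} is exact.
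\end{example}

\begin{example}
For $\nu(dy)=1_{\{|y|\le1\}}|y|^{-d}dy$ and $\chi=0$, conditions (A2) and \textbf{C} hold. By Theorem \ref{T2} the exact condition is
\[
\int_0^{1/2}\kappa(r)^2\frac{dr}{r\log(1/r)}<\infty .
\]
Now let $d=1$, and let $\nu$ put unit mass at each point $\pm2^{-l}$, $l\ge1$. Its tail is again of order $\log(1/r)$, but $\psi$ is bounded along $\eta_l=2^l\pi$. Lemma \ref{fail} below, with $\varrho_l=2^{-l}$, shows that the full condition \eqref{sqD} is needed. Hence the profile alone does not determine the threshold.
\end{example}

\section{Symbol and Probability Density Estimates}

We prove Theorems \ref{T1} and \ref{T2}(a) together. They differ only in the choice of a sequence of scales.

\medskip
\noindent\emph{Case 1} (Theorem \ref{T1}). Let $\varrho_l=2^{-l}$, $l\ge0$.

\noindent\emph{Case 2} (Theorem \ref{T2}). Here $h$ is continuous and strictly decreasing, and $h(0+)=\infty$. Define $\varrho_l$ by $h(\varrho_l)=4^lh_0$. We take $h_0\ge1$ so large that $\delta\ge c_0h$ on $(0,\varrho_0]$ for some $c_0>0$. Since $r^2h(r)$ is non-decreasing, $\varrho_{l+1}\le\varrho_l/2$. Fix an integer $l_0\geq1$ with $c_04^{l_0}\ge2$. Then $\varrho_{l+l_0}\le w^{-1}(4^{-l}/h_0)\le\varrho_l$.

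\medskip
In both cases put $r_j=\varrho_{2^j}$, $j\ge0$, so that $r_j\le2^{-j}r_{j-1}$. By monotonicity, \eqref{sqD} in Case 1 and \eqref{intr} in Case 2 are equivalent to each of
\begin{equation}\label{series}
\sum_l\kappa(\varrho_l)^2<\infty,\qquad\qquad\sum_j2^j\kappa(r_j)^2<\infty .
\end{equation}
For a bounded function $n(x,\omega)$ of $x\in\R^d$ and a parameter $\omega$, set
\begin{gather*}
\kappa_n(r)=\sup_{\omega,\ |x-x'|\le r}|n(x,\omega)-n(x',\omega)|,\\
[n]=\sup|n|+\Big(\sum_{j\ge0}2^j\kappa_n(r_j)^2\Big)^{1/2}.
\end{gather*}

We first write $L^m$ in terms of second differences. By a \emph{system} we mean a $\sigma$-finite measure space $(\Omega,\mu)$ with measurable maps $a,b:\Omega\to\R^d$ such that
\begin{equation}\label{sys}
\int(2-\cos\xi\cdot a-\cos\xi\cdot b)\,d\mu\le C_0(1+\psi(\xi)),\qquad\xi\in\R^d .
\end{equation}
Integrating against $\gamma_{1/r}(d\xi)$ gives
\begin{equation}\label{mom}
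\int\Big(1\wedge\frac{|a|^2+|b|^2}{r^2}\Big)d\mu\le N(1+h(r)),\qquad r>0 .
\end{equation}
In particular, $\int|D_aD_b\varphi(x)|\,d\mu<\infty$ for $\varphi\in C_0^\infty$.

\begin{lem}\label{rep}
For each alternative in \textbf{A} there are a system with $\Omega=\R_0^d\times\mathbf N$ and a function $\theta:\Omega\to\{-1,1\}$ such that
\[
L^n\varphi(x)=\int\theta(\omega)\,n(x,y)\,D_aD_b\varphi(x)\,\mu(d\omega),\qquad\omega=(y,j),
\]
for all $\varphi\in C_0^\infty$ and all bounded $n(x,y)$ satisfying that alternative.
\end{lem}

\begin{proof}
We replace the integrand of $L^n$ by a series $\sum_jc_j(y)D_{a_j(y)}D_{b_j(y)}\varphi$, and take $\mu(dy\times\{j\})=|c_j(y)|\nu(dy)$ and $\theta=\operatorname{sign}c_j$.

Under (A1), $L^n\varphi=-\frac12\int nD_yD_{-y}\varphi\,d\nu$, and \eqref{sys} is clear.

Under (A2), we iterate the identity $D_{2y}=2D_y+D_y^2$ to get
\[
D_y\varphi=-\sum_{j\ge0}2^{-j-1}D_{2^jy}^2\varphi,\qquad D_y\varphi-y\cdot\nabla\varphi=\sum_{j\ge1}2^{j-1}D_{2^{-j}y}^2\varphi .
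\]
We use the first series where $\chi=0$ and the second where $\chi=1$. Then \eqref{sys} follows from (A2), because for real $s$
\begin{align*}
\sum_{j\ge0}2^{-j}(1-\cos2^js)&\le N\operatorname{dist}(s,2\pi\mathbf Z)\le N|e^{is}-1|,\\
\sum_{j\ge1}2^{j}(1-\cos2^{-j}s)&\le N(s^2\wedge|s|)\le N|e^{is}-1-is| .
\end{align*}

Under (A3), we use the first series on $\{|y|>1\}$, which has finite measure. For $|y|\le1$ let $r$ be the power of $2$ with $r/2<|y|\le r$, and put
\[
\mathcal E(z)=D_z-\sum_{i=1}^dr^{-1}z_iD_{re_i}.
\]
On this annulus, $\mathcal E(y)\varphi-(D_y\varphi-y\cdot\nabla\varphi)$ is linear in $y$, so its integral against $n\,d\nu$ vanishes. Also
\[
\mathcal E(z+z')=\mathcal E(z)+\mathcal E(z')+D_zD_{z'},\qquad\mathcal E(re_i)=0 .
\]
If $z\in[-r,r]^d$, then at most $d$ steps $\pm re_i$ take $2z$ to a point $z^*\in[-r,r]^d$. Hence $2\mathcal E(z)-\mathcal E(z^*)$ is a sum of at most $d+1$ terms $\pm D_aD_b$ with $a,b\in[-2r,2r]^d$. Iteration expands $\mathcal E(y)$ into a series with $\sum_j|c_j|\le d+1$ and $|a_j|,|b_j|\le N|y|$. The left side of \eqref{sys} is therefore at most $N(1+h(1/|\xi|))\le N(1+\psi(\xi))$.
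\end{proof}

For a finite symmetric measure $\Pi$, let $Z_t$ be the compound Poisson process with jump measure $\Pi$. We write
\[
P_tv(x)=\E v(x+Z_t),\qquad\Gamma(v)=\int|D_yv|^2\Pi(dy),\qquad G(v)^2=\int_0^\infty P_t\Gamma(P_tv)\,dt .
\]
The next estimate goes back to Meyer \cite{Me}.

\begin{lem}\label{sq}
If $p\ge2$ and $v\in L_1\cap L_\infty$, then $|G(v)|_{L_p}\le N(p)|v|_{L_p}$. Moreover,
\[
\int_0^\infty\Gamma(P_tv)\,dt\le2G(v)^2,\qquad\Gamma\big((1+A_\Pi)^{-1}v\big)\le G(v)^2 .
\]
\end{lem}

\begin{proof}
Fix $\tau>0$. The martingale $M_s=P_{\tau-s}v(x+Z_s)$ has predictable variation $\langle M\rangle_\tau=\int_0^\tau\Gamma(P_{\tau-s}v)(x+Z_s)ds$. For $p\ge2$ we have $\E\langle M\rangle_\tau^{p/2}\le N(p)\E|M_\tau|^p$; see \cite{LLP}. Integrate this in $x$, and replace $x$ by $x-Z_\tau$ on the left. Jensen's inequality and the symmetry of $Z$ give
\[
\int\Big(\int_0^\tau P_t\Gamma(P_tv)\,dt\Big)^{p/2}dx\le N|v|_{L_p}^p .
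\]
Now let $\tau\to\infty$. The pointwise bounds follow from $\Gamma(P_{2t}v)\le P_t\Gamma(P_tv)$. For the second we also apply the Minkowski and Cauchy--Schwarz inequalities to
\begin{equation}\label{res}
(1+A_\Pi)^{-1}v=2\int_0^\infty e^{-2t}P_{2t}v\,dt .
\end{equation}
\end{proof}

For the rest of this section, fix an integer $J\ge1$ and a system with $\mu(\Omega)<\infty$ and $|a|,|b|\le1$. Constants may depend on $C_0$, but not on $J$ or $\mu(\Omega)$. Let $\Pi_0$ be the sum of the images of $\mu$ under the six maps $\pm a$, $\pm b$, $\pm(a+b)$. Put
\[
\Pi=\Pi_0\quad\text{in Case 1},\qquad\quad\Pi=\Pi_0+\int_{|y|>r_J}\gamma_{|y|}\,\nu(dy)\quad\text{in Case 2}.
\]
The symbol of the added measure is at most $h(1/|\xi|)$. So $\psi^\Pi\le N(1+\psi)$, by \eqref{sys} and, in Case 2, by \textbf{C}(ii). Lemma \ref{mult} of the Appendix yields
\begin{equation}\label{comp}
|(1+A_\Pi)\varphi|_{L_p}\le N|\varphi|_{H_p^\nu},\qquad1<p<\infty .
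\end{equation}

Let $\sg=\pm1$ be a fair random sign and $W$ a standard Brownian motion in $\R^d$, with $Z,\sg,W$ independent. For fixed $(t,\omega)$ define
\[
V=Z_t+b\,1_{\{\sg=1\}},\qquad W_j=W(r_j^2),\qquad Y_j=V+W_j .
\]
Thus $Y_j$ is an observation of $V$ with precision $r_j$. Let $\mathcal G_j$ be generated by $Y_1,\dots,Y_j$, let $\mathcal G_0$ be trivial, and put $\sg_j=\E[\sg\mid\mathcal G_j]$. The family of differences $Y_i-Y_j$, $i<j$, is independent of $(\sg,Y_j)$. Hence, if $q=q_{t,j}$ is the density of $Z_t+W_j$, then
\begin{equation}\label{score}
\sg_j=\frac{q(Y_j-b)-q(Y_j)}{q(Y_j-b)+q(Y_j)} .
\end{equation}
We write $d\Sigma=e^{-2t}dt\,\mu(d\omega)$ on $(0,\infty)\times\Omega$.

\begin{lem}\label{info}
For $1\le j\le J$ we have $\int\E\sg_j^2\,d\Sigma\le N2^j$.
\end{lem}

\begin{proof}
The logarithmic mean of two positive numbers does not exceed their arithmetic mean. Therefore
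\begin{equation}\label{KL}
\E\sg_j^2=\frac12\int\frac{(D_bq(x))^2}{q(x+b)+q(x)}\,dx\le\frac14\int D_bq\,D_b\log q\,dx .
\end{equation}

\emph{Case 1.} Let $H(t)=-\int q_{t,j}\log q_{t,j}\,dx$, and let $c=\Pi(\R^d)$. For $t\le\tau$ we have $e^{-c\tau}\gamma_{r_j}\le q_{t,j}\le e^{c\tau}q_{\tau,j}$, and $q_{\tau,j}$ is bounded and has a second moment. So we may differentiate under the integral sign. By the symmetry of $\Pi$ and \eqref{KL},
\[
H'(t)=\frac12\iint D_yq\,D_y\log q\,dx\,\Pi(dy)\ge\int\E\sg_j^2\,d\mu .
\]
By \eqref{mom}, $\E|Z_t|^2\le Nt$. Gaussian densities maximize the entropy for a given second moment, so $H(t)-H(0)\le\frac d2\log(1+Nt/r_j^2)$. Consequently
\[
\int\E\sg_j^2\,d\Sigma\le2\int_0^\infty e^{-2t}\big(H(t)-H(0)\big)dt\le N\log(1/r_j)\le N2^j .
\]

\emph{Case 2.} We may realize $Z_t$ as $Z_t'+S_t^{1/2}\mathcal N$ with independent components. Here $Z'$ has jump measure $\Pi_0$, $\mathcal N$ has law $\gamma_1$, and $S$ is the subordinator with jumps $|y|^2$ at rate $1_{\{|y|>r_J\}}\nu(dy)$. Conditioning in addition on $(Z_t',S_t)$ can only increase $\E\sg_j^2$. For $q=\gamma_r$, the last integral in \eqref{KL} equals $|b|^2/r^2$. Together with \eqref{mom}, this gives
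\[
\int\E\sg_j^2\,d\mu\le\E\int\Big(1\wedge\frac{|b|^2}{S_t+r_j^2}\Big)d\mu\le N+N\E\,h\big((S_t+r_j^2)^{1/2}\big).
\]
Let $s=h(r)$ with $r_j<r\le\varrho_0$. If $h((S_t+r_j^2)^{1/2})>s$, then $S$ has had no jump with $|y|>r$ by time $t$. This has probability $e^{-t\delta(r)}\le e^{-c_0ts}$. So the last expectation is at most $h_0+\int_{h_0}^{h(r_j)}e^{-c_0ts}ds$. Integration in $t$ gives the bound $N+N\log(h(r_j)/h_0)\le N2^j$.
\end{proof}

\section{Continuity of Operator $L^m$}

The following proposition is the main step of the paper.

\begin{prop}\label{key}
Let $(\Omega,\mu,a,b)$ be a system and $p\in(1,\infty)$. There is $N=N(d,p,\nu,C_0)$ such that, for every measurable $n(x,\omega)$ with $[n]<\infty$,
\[
\Big|\int n(\cdot,\omega)D_aD_b\varphi\,\mu(d\omega)\Big|_{L_p}\le N[n]\,|\varphi|_{H_p^\nu},\qquad\varphi\in C_0^\infty .
\]
\end{prop}

\begin{proof}
\noindent Step I. \emph{Reductions.} By \eqref{mom}, the set $\{|a|\vee|b|>1\}$ has measure at most $N$. Its contribution is at most $N\sup|n|\,|\varphi|_{L_p}$. So we assume $|a|,|b|\le1$. By Fatou's lemma we may also assume $\mu(\Omega)<\infty$.

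Let $\mathsf H_s$ be convolution in $x$ with $\gamma_{\sqrt s}$. Put $n^{(0)}=0$ and, for $j\ge1$,
\[
n^{(j)}=\mathsf H_{r_{j-1}^2}n,\qquad n_j=n^{(j)}-n^{(j-1)} .
\]
Then $n_j=\mathsf H_{r_j^2}\tilde n_j$, where
\[
\tilde n_1=\mathsf H_{r_0^2-r_1^2}n,\qquad\tilde n_j=\big(\mathsf H_{r_{j-1}^2-r_j^2}-\mathsf H_{r_{j-2}^2-r_j^2}\big)n,\quad j\ge2 .
\]
We have $|n(x)-n(x')|\le(1+|x-x'|/r)\kappa_n(r)$ for every $r>0$. Hence
\[
|\mathsf H_sn-n|+\sqrt s\,|\nabla\mathsf H_sn|\le N\kappa_n(r),\qquad s\le r^2 .
\]
Set $\epsilon_1=\sup|n|$ and $\epsilon_j=\kappa_n(r_{j-2})$ for $j\ge2$. Then, for $1\le j\le J$,
\begin{equation}\label{coef}
|\tilde n_j|+r_{j-1}|\nabla\tilde n_j|+|n^{(J)}-n^{(j-1)}|\le N\epsilon_j,\qquad\sum_j2^j\epsilon_j^2\le N[n]^2 .
\end{equation}

Fix $J$, take $\Pi$ as in the previous section, and let $\cT\varphi=\int n^{(J)}D_aD_b\varphi\,d\mu$. Since $n^{(J)}\to n$ uniformly, and in view of \eqref{comp}, it suffices to prove that
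\begin{equation}\label{goal}
|\cT\varphi|_{L_p}\le N[n]\,|v|_{L_p},\qquad v=(1+A_\Pi)\varphi,
\end{equation}
with $N$ independent of $J$. In Steps II--IV we assume $p\ge2$.

\medskip
\noindent Step II. \emph{The decomposition.} Put $v_t=P_tv$, $G=G(v)$ and $\phi=D_av_t(x+V)$. Then $\E[\phi\sg]=\frac12D_aD_bP_{2t}v(x)$. By \eqref{res},
\[
\cT\varphi(x)=4\sum_{j=1}^J\int n_j(x)\,\E[\phi\sg]\,d\Sigma,
\]
where the argument $\omega$ is omitted. Since $D_av_t(\cdot+b)=D_{a+b}v_t-D_bv_t$, we have
\begin{equation}\label{phi}
\int\E\phi^2\,d\Sigma\le NG(x)^2 .
\end{equation}
The variable $W_j$ is independent of $(\phi,\sg)$, and $\E\tilde n_j(x-W_j)=n_j(x)$. Therefore $n_j(x)\E[\phi\sg]=\cI_{1,j}+\cI_{2,j}+\cI_{3,j}$, where
\begin{align*}
\cI_{1,j}&=n_j(x)\,\E[\phi\sg_j],\\
\cI_{2,j}&=\E\big[(\tilde n_j(x-W_j)-n_j(x))\,\phi\,\sg_j\big],\\
\cI_{3,j}&=\E\big[\tilde n_j(x-W_j)\,\phi\,(\sg-\sg_j)\big].
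\end{align*}

\medskip
\noindent Step III. \emph{Estimate of $\cI_1$ and $\cI_2$.} Let $\|\cdot\|$ be the $L_2$ norm on the probability space, and let $d_i=\E[\,\cdot\mid\mathcal G_i]-\E[\,\cdot\mid\mathcal G_{i-1}]$. Then $\E[\phi\sg_j]=\sum_{i\le j}\E[d_i\phi\,d_i\sg]$, and so
\[
\sum_{j=1}^J\cI_{1,j}=\sum_{i=1}^J\big(n^{(J)}-n^{(i-1)}\big)(x)\,\E[d_i\phi\,d_i\sg].
\]
By orthogonality, $\sum_i\|d_i\phi\|^2\le\|\phi\|^2$ and $\|d_i\sg\|\le\|\sg_i\|$.

Next, $\tilde n_j(x-W_j)-n_j(x)$ is independent of $\phi$. By \eqref{coef} its norm is at most $N\epsilon_jr_j/r_{j-1}$. Thus $|\cI_{2,j}|\le N2^{-j}\epsilon_j\|\phi\|\,\|\sg_j\|$. The Cauchy--Schwarz inequality now gives
\[
\Big|\sum_{j=1}^J(\cI_{1,j}+\cI_{2,j})\Big|\le N\|\phi\|\Big(\sum_{j=1}^J\epsilon_j^2\|\sg_j\|^2\Big)^{1/2}.
\]
We integrate and use \eqref{phi}, Lemma \ref{info} and \eqref{coef}. The result is the pointwise bound
\begin{equation}\label{I12}
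\int\Big|\sum_{j=1}^J(\cI_{1,j}+\cI_{2,j})\Big|d\Sigma\le N[n]\,G(x).
\end{equation}

\medskip
\noindent Step IV. \emph{Estimate of $\cI_3$.} We claim that
\begin{equation}\label{I3}
\Big|\int\cI_{3,j}\,d\Sigma\Big|_{L_p}\le N\epsilon_j|G|_{L_p}.
\end{equation}
Let $s=p/(p-1)\in(1,2]$. It is enough to test against strictly positive $g\in L_1\cap L_\infty$. With $q_t=q_{t,j}$, define
\[
g_t(x',z)=P_t\big[g\,\gamma_{r_j}(\cdot-z)\big](x'),\qquad\rho_t(x',z)=\frac{g_t(x',z)}{q_t(x'-z)} .
\]
Note that $0<\rho_t\le\sup g$ and $\rho_0(x',z)=g(x')$. For $i=0,1$, abbreviate $q^i=q_t(x'-ib-z)$ and $\rho^i=\rho_t(x'-ib,z)$.

We change variables to $x'=x+V$ and $z=x-W_j$, so that $Y_j=x'-z$. Under the measure $g(x)dx\,d\mathbf P$, the pair $(x',z)$ has density $\frac12q^0\rho^0$ on $\{\sg=-1\}$ and $\frac12q^1\rho^1$ on $\{\sg=1\}$. By \eqref{score}, $\sg-\sg_j$ equals $-2q^1/(q^0+q^1)$ on the first event and $2q^0/(q^0+q^1)$ on the second. Hence
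\[
\int g\,\cI_{3,j}\,dx=\iint\tilde n_j(z)\,D_av_t(x')\,\frac{q^0q^1}{q^0+q^1}\,(\rho^1-\rho^0)\,dx'dz .
\]
It follows that $|\iint g\,\cI_{3,j}\,dx\,d\Sigma|\le N\epsilon_j(B_1B_2)^{1/2}$, where
\begin{align*}
B_1&=\iiint(q^0\wedge q^1)(\rho^1-\rho^0)^2(\rho^0\vee\rho^1)^{s-2}\,dx'dz\,d\Sigma,\\
B_2&=\iiint(q^0\wedge q^1)\,|D_av_t(x')|^2(\rho^0\vee\rho^1)^{2-s}\,dx'dz\,d\Sigma .
\end{align*}

To bound $B_1$, fix $z$. Write $q,\rho$ for the values at $x'$, and $\bar q,\bar\rho$ for the values at $x'+y$. Both $q$ and $q\rho$ are annihilated by $\partial_t+A_\Pi$. The chain rule and Taylor's formula give
\begin{align*}
-(\partial_t+A_\Pi)(q\rho^s)&=\int\bar q\,\big[\bar\rho^s-\rho^s-s\rho^{s-1}(\bar\rho-\rho)\big]\Pi(dy)\\
&\ge\frac{s(s-1)}2\int\bar q\,(\bar\rho-\rho)^2(\rho\vee\bar\rho)^{s-2}\,\Pi(dy).
\end{align*}
All terms are integrable in $x'$, because $\rho$ is bounded and $\Pi$ is finite. We integrate in $x'$, then in $t$, then in $z$. Since $\Pi$ dominates the image of $\mu$ under $-b$, we obtain
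\[
B_1\le N\iint\gamma_{r_j}(x'-z)g(x')^s\,dx'dz=N|g|_{L_s}^s .
\]

To bound $B_2$, let $g^*=\sup_{t>0}P_tg$. Stein's maximal theorem for symmetric Markov semigroups \cite[Chapter III]{St} states that $|g^*|_{L_s}\le N(s)|g|_{L_s}$. We have $\int q^idz=1$ and $\int q^i\rho^idz=P_tg(x'-ib)$. Since $0\le2-s<1$, Jensen's inequality gives
\[
\int(q^0\wedge q^1)(\rho^0\vee\rho^1)^{2-s}dz\le g^*(x')^{2-s}+g^*(x'-b)^{2-s}.
\]
In the second term we shift $x'$ by $b$ and use $D_av_t(\cdot+b)=D_{a+b}v_t-D_bv_t$ again. By Lemma \ref{sq} and H\"older's inequality,
\[
B_2\le N\int_0^\infty\!\!\int\Gamma(v_t)(g^*)^{2-s}dx'dt\le N|G|_{L_p}^2|g|_{L_s}^{2-s}.
\]
This proves \eqref{I3}. By \eqref{coef}, $\sum_j\epsilon_j\le N[n]$. So \eqref{I12}, \eqref{I3} and Lemma \ref{sq} prove \eqref{goal} for $p\ge2$.

\medskip
\noindent Step V. \emph{The case $p<2$.} The operator $\cT$ is bounded on $L_1$ and $L_\infty$, and \eqref{goal} with $p=2$ extends to all $\varphi\in L_2$. If $U\ge0$ and $U(x)=0$, then
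\[
|\cT U(x)|\le\sup|n|\int U(x+y)\Pi(dy)=\sup|n|\,|(1+A_\Pi)U(x)| .
\]
Lemma \ref{extra} of the Appendix, with $\cA=1+A_\Pi$, gives \eqref{goal} for $1<p<2$.
\end{proof}

Combining Proposition \ref{key} with Lemma \ref{rep}, we obtain the following.

\begin{cor}\label{cont}
If $n(x,y)$ satisfies \textbf{A} and $p\in(1,\infty)$, then
\[
|L^n\varphi|_{L_p}\le N[n]\,|\varphi|_{H_p^\nu},\qquad N=N(d,p,\nu,\chi).
\]
\end{cor}

\section{Auxiliary Results}

Commutators with cut-off functions will be dominated by
\[
\Lambda\varphi(x)=\int(1\wedge|y|)\,|D_y\varphi(x)|\,\nu_{sym}(dy).
\]
This expression is of lower order for every L\'evy measure.

\begin{lem}\label{low}
For $p\in(1,\infty)$ and $\epsilon>0$ there is $N=N(\epsilon,p,\nu)$ such that
\[
|\Lambda\varphi|_{L_p}\le\epsilon|\varphi|_{H_p^\nu}+N|\varphi|_{L_p},\qquad\varphi\in W_p^2 .
\]
\end{lem}

\begin{proof}
We may assume $\varphi\in C_0^\infty$. Let $\Pi$ be the restriction of $\nu_{sym}$ to $\{r<|y|\le\eta\}$, where $0<r<\eta\le1$. Put $\beta(\eta)=\eta+(\int_{|y|\le\eta}|y|^2d\nu)^{1/2}$. For measurable $n$ with $|n|\le1$, consider
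\[
\cT\varphi(x)=\int n(x,y)\,|y|\,D_y\varphi(x)\,\Pi(dy).
\]
Since $|\cT\varphi|\le\beta(\eta)\Gamma(\varphi)^{1/2}$, Lemma \ref{sq} gives, for $p\ge2$,
\[
|\cT\varphi|_{L_p}\le N\beta(\eta)|(1+A_\Pi)\varphi|_{L_p}.
\]
If $U\ge0$, then $|\cT U|\le\eta|(1+A_\Pi)U|$ on $\{U=0\}$. So Lemma \ref{extra} extends the bound to $p<2$. By Lemma \ref{mult}, the right side is at most $N\beta(\eta)|\varphi|_{H_p^\nu}$.

Now take $n=\operatorname{sign}D_y\varphi(x)$, let $r\to0$, and choose $\eta$ with $N\beta(\eta)\le\epsilon$. The region $|y|>\eta$ contributes at most $2\delta(\eta)|\varphi|_{L_p}$.
\end{proof}

\section{Equations without the Space Variable}

When $m=m(t,y)$, we remove the dependence on time by conditioning on an independent process, as in \cite{Z,KP}.

\begin{prop}\label{frozen}
Let $m=m(t,y)$ satisfy \textbf{A} and $k\le m\le K$. Let $p\in(1,\infty)$ and $\lambda>0$. For each $f\in L_p(E)$, problem \eqref{main} has a unique solution $u\in\cH_p^\nu(E)$, and
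\[
|Au|_{L_p(E)}\le N(p)k^{-1}|f|_{L_p(E)},\qquad\lambda|u|_{L_p(E)}\le|f|_{L_p(E)} .
\]
\end{prop}

\begin{proof}
For a coefficient $n(y)$, let $\Psi^n$ be the symbol of $-L^n$. Let $X'$ and $X''$ be independent processes with independent increments, whose characteristic exponents at time $t$ are $k\Psi^1$ and $\Psi^{m(t)-k}$. Put $X=X'+X''$. For $f\in C_0^\infty((0,T)\times\R^d)$ define
\begin{equation}\label{duh}
u(t,x)=\int_0^te^{-\lambda(t-s)}\E f(s,x+X_t-X_s)\,ds .
\end{equation}
Then $u\in C([0,T];W_p^2)$, and the Fourier transform in $x$ shows that $u$ solves \eqref{main}. Young's inequality gives $\lambda|u|_{L_p(E)}\le|f|_{L_p(E)}$.

Let $R$ be the convolution operator on $\R^{1+d}$ with symbol $(\lambda+i\tau+k\Psi^1(\xi))^{-1}$, and let $\tilde f(s,x)=f(s,x-X_s'')$. Conditioning on $X''$ gives
\[
u(t,x)=\E\,(R\tilde f)(t,x+X_t'').
\]
Both $\psi(\xi)$ and $i\tau+k\Psi^1(\xi)$ are exponents of L\'evy processes in $\R^{1+d}$, and the real part of the second is $k\psi$. By Lemma \ref{mult}, $AR$ has norm at most $N(p)/k$ on $L_p(\R^{1+d})$. The shifts by $X''$ preserve this norm, so Minkowski's inequality gives the estimate of $Au$. Existence for general $f$ follows by approximation and Corollary \ref{cont}.

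For uniqueness, let $u$ solve the problem with $f=0$. After mollifying in $x$, we may assume $u\in L_p(0,T;W_p^2)$. Take $g\in C_0^\infty((0,T)\times\R^d)$. Formula \eqref{duh}, with time reversed and the kernel reflected, gives $v\in C([0,T];W_{p/(p-1)}^2)$ such that
\[
-\partial_tv=(L^m)^*v-\lambda v+g,\qquad v(T)=0 .
\]
Pairing the two equations gives $\int_Eug=0$. Hence $u=0$.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}(a)]
The continuity of $L^m$ follows from \eqref{series} and Corollary \ref{cont}. For the rest we freeze the coefficient, as in \cite{MP,JSS}. In this proof $\|\cdot\|$ denotes the norm of $L_p(E)$, and $\lambda\ge1$ until the last step.

\medskip
\noindent Step I. Let $\mathrm{pr}_z$ be the nearest point projection onto the closed ball of radius $\epsilon$ about $z$. Put
\[
m_z(t,x,y)=m(t,\mathrm{pr}_zx,y),\qquad n_z(t,x,y)=m_z(t,x,y)-m(t,z,y).
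\]
Both satisfy \textbf{A}. Moreover, $|n_z|\le\kappa(\epsilon)$ and $\kappa_{n_z}(r)\le\kappa(r\wedge2\epsilon)$. By \eqref{series} and dominated convergence, $[n_z]\to0$ as $\epsilon\to0$, uniformly in $(t,z)$. By Proposition \ref{frozen} and Corollary \ref{cont}, we can fix $\epsilon$ so that
\begin{equation}\label{loc}
\|Av\|+\lambda\|v\|\le N\|(\partial_t-L^{m_z}+\lambda)v\|,\qquad v\in\cH_p^\nu(E),\quad z\in\R^d .
\end{equation}

\medskip
\noindent Step II. Let $u\in\cH_p^\nu(E)\cap L_p(0,T;W_p^2)$ and $f=(\partial_t-L^m+\lambda)u$. Choose $\zeta\in C_0^\infty$ supported in $\{|x|<\epsilon\}$ with $|\zeta|_{L_p}=1$, and let $\zeta_z=\zeta(\cdot-z)$. Since $m_z=m$ on the support of $\zeta_z$,
\begin{align*}
(\partial_t-L^{m_z}+\lambda)(\zeta_zu)&=\zeta_zf-uL^{m_z}\zeta_z-\int D_yu\,D_y\zeta_z\,m_z\,d\nu,\\
\zeta_zAu&=A(\zeta_zu)-uA\zeta_z+\int D_yu\,D_y\zeta_z\,d\nu_{sym}.
\end{align*}
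Fix $(t,x)$. By Minkowski's inequality and \eqref{chi}, the last two terms in each line have $L_p(dz)$ norm at most $N(|u|+\Lambda u)(t,x)$. We apply \eqref{loc} to $\zeta_zu$ and take the $L_p$ norm in $z$. This gives
\[
\|Au\|+\lambda\|u\|\le N\big(\|f\|+\|u\|+\|\Lambda u\|\big).
\]
By Lemma \ref{low}, the last two terms can be absorbed when $\lambda\ge\lambda_0$. The equation and the continuity of $L^m$ then yield
\begin{equation}\label{apriori}
\|\partial_tu\|+\|Au\|+\lambda\|u\|\le N\|f\|,\qquad\lambda\ge\lambda_0 .
\end{equation}
Mollification in $x$ extends \eqref{apriori} to all $u\in\cH_p^\nu(E)$. We also have $\|u\|\le T\|\partial_tu\|$.

\medskip
\noindent Step III. The coefficients $\tau m(t,x,y)+(1-\tau)m(t,0,y)$, $\tau\in[0,1]$, satisfy \textbf{A} and \textbf{B} with the same constants. So \eqref{apriori}, Proposition \ref{frozen} and the method of continuity give unique solvability for $\lambda\ge\lambda_0$. For general $\lambda\ge0$ we apply this to $e^{-\lambda_0t}u$, which solves the equation with $\lambda+\lambda_0$ in place of $\lambda$.
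\end{proof}

We turn to the sharpness. As in \cite{DJK2}, the coefficient will oscillate in $x$ at a frequency matched to the size of the jump. A fast oscillation in $t$ then transfers the growth of $L^m\varphi$ to $\partial_tu$.

\begin{lem}\label{fail}
Suppose that $m\equiv1$ satisfies \textbf{A}. Let $p\in(1,\infty)$ and $0<k<K$, and let $\kappa\geq0$ be non-decreasing and concave. Let $F_l$ be disjoint bounded annuli centered at $0$, each at positive distance from $0$. Suppose that $\eta_l\in\R^d$ and a bounded sequence $\varrho_l>0$ satisfy
\[
|\eta_l|\le\frac C{\varrho_l},\qquad\int_{F_l}(1-\cos\eta_l\cdot y)\,d\nu\ge c(1+\psi(\eta_l)),\qquad\sum_l\kappa(\varrho_l)^2=\infty .
\]
Then the conclusion of Theorem \ref{T2}(b) holds.
\end{lem}

\begin{proof}
\noindent Step I. Let $\theta_l$ be independent fair signs, and put $k_l=\kappa(\varrho_l)$ and $S=\sum_{l\le M}k_l^2$. Define
\[
n(x,y)=\sum_{l\le M}\theta_lk_le^{-i\eta_l\cdot x}1_{F_l}(y),\qquad e(x)=\sum_{l\le M}\frac{\theta_lk_l}{1+\psi(\eta_l)}e^{i\eta_l\cdot x}.
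\]
By concavity, $\kappa(\varrho_l)(1\wedge r/\varrho_l)\le\kappa(r)$. Hence $|n|\le N$ and $\kappa_n\le N\kappa$, uniformly in $M$. The function $n$ is radial in $y$, so it satisfies \textbf{A}. The expectation $\E L^ne$ is a constant whose real part is at most $-cS$.

Let $\zeta\in C_0^\infty$ with $|\zeta|_{L_p}=1$, and put $\zeta^R=R^{-d/p}\zeta(\cdot/R)$. By the product rule, \eqref{chi} and dominated convergence, both $L^n(\zeta^Re)-\zeta^RL^ne$ and $A(\zeta^Re)-\zeta^RAe$ tend to $0$ in $L_p$ as $R\to\infty$. The Jensen and Khintchine inequalities give, for large $R$,
\[
\E|L^n(\zeta^Re)|_{L_p}\ge cS/2,\qquad\E|\zeta^Re|_{H_p^\nu}\le NS^{1/2}.
\]
We choose the signs, pass to real or imaginary parts, and multiply $n$ by a small constant independent of $M$. Since $S\to\infty$, this produces real $n$ and $v\in C_0^\infty$ with
\begin{equation}\label{test}
|n|\le\frac{K-k}2,\qquad\kappa_n\le\kappa,\qquad|v|_{H_p^\nu}=1,\qquad L^nv\in W_p^2,
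\end{equation}
for which $|L^nv|_{L_p}$ is as large as we wish.

\medskip
\noindent Step II. Take disjoint open intervals $I_i\subset(0,T)$ and $\phi_i\in C_0^\infty(I_i)$ with $|\phi_i|_{L_p}=1$. Choose $n_i,v_i$ as in \eqref{test} with $|L^{n_i}v_i|_{L_p}\ge i(1+|\phi_i'|_{L_p})$. Let $\vartheta(t)=\operatorname{dist}(t,\mathbf Z)$, let $\vartheta'=\pm1$ be its right derivative, and put $m_0=(k+K)/2$. For small $\tau_i>0$ define
\[
m=m_0+\sum_i1_{I_i}(t)\vartheta'(t/\tau_i)\,n_i,\qquad u_i=\phi_i(t)\big(v_i+\tau_i\vartheta(t/\tau_i)L^{n_i}v_i\big).
\]
Then $m$ satisfies \textbf{A} and \textbf{B}. For each $t$ it is Lipschitz in $x$, so $L^m:H_p^\nu\to L_p$ is bounded for that $t$, by Corollary \ref{cont} in Case 1. If $\tau_i$ is small enough, then
\[
\partial_tu_i=\phi_i'v_i+\phi_i\vartheta'(t/\tau_i)L^{n_i}v_i,\quad L^mu_i=m_0\phi_iL^1v_i+\phi_i\vartheta'(t/\tau_i)L^{n_i}v_i,
\]
and $u_i=\phi_iv_i$, each up to an error of norm at most $1$ in $L_p(E)$. The large terms cancel in $\partial_tu_i-L^mu_i$. Hence, for every $\lambda\ge0$,
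\begin{equation}\label{ratio}
\frac{|\partial_tu_i|_{L_p(E)}}{|(\partial_t-L^m+\lambda)u_i|_{L_p(E)}}\longrightarrow\infty .
\end{equation}

Suppose that \eqref{main} were uniquely solvable for all $f\in L_p(E)$. The solution map $L_p(E)\to\cH_p^\nu(E)$ would have a closed graph, as one sees by passing to subsequences that converge for almost every $t$. It would then be bounded, which contradicts \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Take $\varrho_l$, $c_0$ and $l_0$ from Case 2; their definition uses only \textbf{C}(i). For positive multiples $l$ of $l_0$, let $F_l=\{\varrho_l<|y|\le\varrho_{l-l_0}\}$. Then
\[
\nu(F_l)\ge(c_0-4^{-l_0})h(\varrho_l)\ge c_0h(\varrho_l)/2 .
\]
For $|y|\ge\varrho_l$, the mean of $1-\cos\eta\cdot y$ over the ball $|\eta|\le1/\varrho_l$ is at least $c(d)>0$. So some $\eta_l$ in this ball satisfies $\int_{F_l}(1-\cos\eta_l\cdot y)d\nu\ge ch(\varrho_l)$. On the other hand, $1+\psi(\eta_l)\le3h(\varrho_l)$.

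Since \eqref{intr} fails, $\sum_l\kappa(\varrho_l)^2=\infty$. By monotonicity the series also diverges along the multiples of $l_0$. Lemma \ref{fail} completes the proof.
\end{proof}

\section{Appendix}

We prove here the two general lemmas used above. The use of an obstacle problem in place of the Calder\'on--Zygmund decomposition comes from \cite{OSS}. For bounded generators, that problem is a version of the filling scheme of Chacon and Ornstein \cite{CO}.

\begin{lem}\label{extra}
Let $\cA=c(1-Q)$, where $c>0$ and $Q$ is convolution with a non-negative measure of mass less than $1$. Let $\cT$ be a linear operator, bounded on $L_1$ and $L_\infty$, with $|\cT u|_{L_2}\le M|\cA u|_{L_2}$ for $u\in L_2$. Suppose that, for all $0\le U\in L_1\cap L_\infty$,
\begin{equation}\label{off}
\int_{\{U=0\}}|\cT U|\le M\int_{\{U=0\}}|\cA U|+\int_{\{U>0\}}|\cT U| .
\end{equation}
Then $|\cT u|_{L_p}\le N(p)M|\cA u|_{L_p}$ for $1<p<2$ and $u\in L_p$.
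\end{lem}

\begin{proof}
We may assume $M=1$. It suffices to estimate $F=|\cT\cA^{-1}f|$ for $0\le f\in L_1\cap L_\infty$. Note that $F\in L_p$.

Fix $s>0$. The map $U\mapsto\max\{QU+(f-s)/c,0\}$ is a contraction on the non-negative functions in $L_1\cap L_\infty$. Let $U$ be its fixed point, and put $O=\{U>0\}$ and $g=f-\cA U$. Then $g=s$ on $O$, and $f\le g\le s$ off $O$. Also $\int g\le\int f$, because $\int\cA U\ge0$. Set
\[
\Xi=\int f\,(f\wedge s)=\int(f\wedge s)^2+s\int(f-s)^+ .
\]
Since $g\ge f\wedge s$ and $\int(g-f\wedge s)\le\int(f-s)^+$, we find
\[
|g|_{L_2}^2\le2\Xi,\qquad|O|\le2\Xi/s^2,\qquad\int_{O^c}|\cA U|\le\Xi/s .
\]

We have $\cT\cA^{-1}f=\cT\cA^{-1}g+\cT U$. So, for any $\theta\ge1$,
\[
\int_O|\cT U|\le\int_OF+|O|^{1/2}|g|_{L_2}\le(2\theta+2)\frac\Xi s+\int(F-\theta s)^+ .
\]
By \eqref{off} and Chebyshev's inequality,
\[
|\{F>2s\}|\le\frac{|g|_{L_2}^2}{s^2}+\frac{|\cT U|_{L_1}}s\le(7+4\theta)\frac\Xi{s^2}+\frac2s\int(F-\theta s)^+ .
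\]
We multiply by $s^{p-1}$ and integrate over $s>0$. Since $1<p<2$, this gives
\[
|F|_{L_p}^p\le N(p)\,\theta\,|f|_{L_p}^p+N(p)\,\theta^{1-p}|F|_{L_p}^p .
\]
It remains to choose $\theta$ large.
\end{proof}

\begin{lem}\label{mult}
Let $\Psi_1,\Psi_2$ be the exponents of two L\'evy processes in a Euclidean space, that is, $\E e^{i\xi\cdot X^j_t}=e^{-t\Psi_j(\xi)}$. Let $\lambda>0$, and suppose that $|\Psi_1|\le M|\lambda+\Psi_2|$. Then, for $1<p<\infty$, the function $\Psi_1/(\lambda+\Psi_2)$ is an $L_p$ Fourier multiplier of norm at most $N(p)M$.
\end{lem}

\begin{proof}
The case $p=2$ is Plancherel's theorem. By scaling and duality we may assume $M=1$ and $p<2$. Put $\Psi=\lambda+\Psi_2$. For $\epsilon>0$, let $\cT$ and $\cA$ have symbols $\Psi_1/(1+\epsilon\Psi_1)$ and $\Psi/(1+\epsilon\Psi)$. Then
\[
\cT=\epsilon^{-1}(1-Q_1),\qquad\cA=\epsilon^{-1}(1-Q),
\]
where the resolvents $Q_1$ and $Q$ are convolutions with non-negative measures of mass $1$ and $(1+\epsilon\lambda)^{-1}$.

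If $\operatorname{Re}z\ge0$, then $(1+|z|)/\sqrt2\le|1+z|\le1+|z|$. Hence $|\cT u|_{L_2}\le\sqrt2|\cA u|_{L_2}$. If $0\le U\in L_1$, then $\int\cT U=0$, and $\cT U\le0$ on $\{U=0\}$. This implies \eqref{off}. By Lemma \ref{extra}, $\cT\cA^{-1}$ has norm at most $N(p)$ on $L_p$. Its symbol converges boundedly to $\Psi_1/\Psi$ as $\epsilon\to0$, and the claim follows.
\end{proof}

\end{document}
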